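\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\nn}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\JJ}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}

\title[The Allen-Cahn equation and degenerate minimal surfaces]{Entire solutions of the Allen-Cahn equation and possibly degenerate minimal surfaces of finite total curvature in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
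Let $M\subset\R^3$ be a complete embedded minimal surface of finite total curvature. Del Pino, Kowalczyk and Wei found entire solutions of the Allen-Cahn equation whose level sets resemble large dilations of $M$, under two hypotheses: $M$ is non-degenerate, and its parallel ends are opened at a large enough logarithmic rate. We prove that if the ends of $M$ have distinct logarithmic growths, then $M$ is a multiplicity one limit of rescaled level sets of entire solutions with bounded Morse index, with no assumption on its Jacobi fields. These level sets have additional ends and handles, which disappear in the limit. For non-degenerate $M$ we lower the rate required between parallel ends from $4\max\sigma_\pm^{-1}$ to $2/\sigma$, where $\sigma$ is the decay rate of the phase between them. For the quartic potential this condition is also necessary.
\end{abstract}

\maketitle
\tableofcontents

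\section{\emph{Introduction and main results}}

\subsection{The Allen-Cahn equation and minimal surfaces}
This paper deals with bounded solutions of
\begin{equation}\label{ac}
\Delta u+f(u)=0\quad\text{in }\R^3,
\end{equation}
where $f=-W'$ and $W$ is a smooth function such that
$$W>0\ \text{ on }\R\setminus\{\pm1\},\qquad W(\pm1)=0,\qquad W''(\pm1)=\sigma_\pm^2,\quad\sigma_\pm>0 .$$
The main example is $W(u)=\frac14(1-u^2)^2$, for which $\sigma_\pm=\sqrt2$. Let $w$ be the increasing solution of $w''+f(w)=0$ with $w(\pm\infty)=\pm1$ and $\int_\R t\,w'^2\,dt=0$, and put $c_*=\int_\R w'^2$. For $\pm t\ge0$, both $w'$ and $|w\mp1|$ are comparable to $e^{-\sigma_\pm|t|}$, and the higher derivatives of $w$ are $O(w')$.

The Morse index $\ind(u)$ of a solution is the index on $C_c^\infty(\R^3)$ of the form
$$Q(\psi)=\int_{\R^3}|\nn\psi|^2-f'(u)\psi^2 .$$
We write $\nul(u)$ for the dimension of the bounded kernel of $L_u=\Delta+f'(u)$.

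Seen from far away, the transition set of a solution tends to look like a minimal surface. The converse problem is to decide which minimal surfaces arise in this way. On closed manifolds, separating non-degenerate ones do, by Pacard and Ritor\'e \cite{PaR}, while degenerate ones may fail to, see \cite{Ma,CG}. In $\R^3$ the basic result is that of del Pino, Kowalczyk and Wei \cite{dPKW}, recalled below. Further axially symmetric solutions were found in \cite{AdPW,GLW}.

For the quartic potential, the behavior at infinity of solutions of finite index is now understood. Florit-Simon \cite[Theorem 1.4]{FS} proved that, under quadratic energy growth, the zero set consists far away of finitely many ordered graphs $x_3=c_k\log r+O(1)$ over a common plane, and that
\begin{equation}\label{fs}
c_{k+1}-c_k>\sqrt2 .
\end{equation}
The energy hypothesis was removed by Liu, Wang, Wei and Wu \cite{LWWW} and by Hu \cite{Hu}.

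\subsection{Embedded minimal surfaces of finite total curvature}
Throughout, $M$ is a connected, complete, embedded minimal surface of finite total curvature with $m\ge2$ ends. We refer to \cite{HK,Sch} for the following facts. Write $x=(x',x_3)$ and $r=|x'|$. After a rotation, $M\cap\{r>R_0\}$ is the union of the graphs $M_k$ of functions $F_1<\dots<F_m$, with
$$F_k=a_k\log r+b_k+O(r^{-1}),\qquad a_1\le\dots\le a_m,\qquad \sum_k a_k=0 .$$
The expansion can be differentiated. Two ends are \emph{parallel} if $a_k=a_{k+1}$, and then $b_k<b_{k+1}$ by the maximum principle at infinity \cite{LR}. The complement of $M$ has two components $S_\pm$, and the unit normal $\nu$ points into $S_+$. We set $\sigma_k=\sigma_\pm$ if the region between $M_k$ and $M_{k+1}$ lies in $S_\pm$.

Let $\JJ=\Delta_M+|A|^2$ be the Jacobi operator, $i(M)$ its index, and $K$ the space of bounded Jacobi fields. The translations and the rotation about the $x_3$-axis generate a subspace $K_*\subset K$, of dimension $J\le4$. One calls $M$ \emph{non-degenerate} if $K=K_*$.

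The main theorem of \cite{dPKW} assumes that $M$ is non-degenerate and that $\beta\in\R^m$ satisfies $\sum\beta_k=0$ and
\begin{equation}\label{old}
\beta_{k+1}-\beta_k>4\max\{\sigma_-^{-1},\sigma_+^{-1}\}\quad\text{whenever }a_k=a_{k+1}.
\end{equation}
For small $\A>0$ it provides a solution whose level sets follow $M_\A=\A^{-1}M$, with the $k$-th end displaced by $\beta_k\log|\A x'|$. The same paper shows that this solution has index $i(M)$ and nullity $J$.

\subsection{Main results}
Our first result makes no assumption on the Jacobi fields of $M$.

\begin{teo}\label{teo1}
Let $M$ be any complete embedded minimal surface of finite total curvature with $a_1<\dots<a_m$. There are a constant $C$ and, for all small $\A>0$, bounded solutions $u_\A$ of \eqref{ac} with $\ind(u_\A)\le C$ and the following property. For each $\la\in(-1,1)$ and all small $\A$, the level set $[u_\A=\la]$ is a smooth embedded surface with at most $C$ ends, and as $\A\to0$
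\begin{equation}\label{conv}
\A\,[u_\A=\la]\longrightarrow M\quad\text{in $C^2$ on compact sets, with multiplicity one.}
\end{equation}
\end{teo}

The level sets in Theorem \ref{teo1} have more ends than $M$. In the next theorem they have exactly $m$. Let $G$ be a finite, possibly trivial, group of isometries which fix the $x_3$-axis pointwise and preserve $M$. We call $M$ \emph{$G$-unobstructed} if every $G$-invariant Jacobi field tending to zero at infinity lies in $K_*$. For trivial $G$ this is the condition under which P\'erez and Ros \cite{PeR} describe the moduli space near $M$. It is implied by non-degeneracy.

\begin{teo}\label{teo2}
Assume one of the following.
\begin{itemize}
\item[(a)] $M$ is non-degenerate, and $\beta\in\R^m$ is given with $\sum\beta_k=0$ and
\begin{equation}\label{gap}
\beta_{k+1}-\beta_k>2/\sigma_k\quad\text{whenever }a_k=a_{k+1}.
\end{equation}
\item[(b)] $M$ is $G$-unobstructed and $a_1<\dots<a_m$.
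\end{itemize}
Then for all small $\A$ there is a solution of \eqref{ac} with $u_\A=w(d_\A)+O(\A^2)$ uniformly in $\R^3$, where $d_\A$ is the signed distance to an embedded surface diffeomorphic to $M$. This surface is within distance $O(1)$ of $M_\A$ for $|\A x'|\le R_0$, and its $k$-th end is a graph
$$x_3=\A^{-1}F_k(\A x')+\beta_k\log|\A x'|+O(1).$$
In case {\rm(b)} the vector $\beta=\beta(\A)$ is found in the construction and tends to zero. For each $\la\in(-1,1)$ and small $\A$, the level set $[u_\A=\la]$ has the same description, and \eqref{conv} holds.
\end{teo}

\begin{teo}\label{teo3}
For small $\A$, the solutions of Theorem \ref{teo2} satisfy
$$\ind(u_\A)\ge i(M),\qquad \nul(u_\A)\ge J,\qquad \ind(u_\A)+\nul(u_\A)\le i(M)+\dim K .$$
In case {\rm(a)}, therefore, $\ind(u_\A)=i(M)$ and $\nul(u_\A)=J$.
\end{teo}

For the quartic potential, \eqref{old} asks for a gap larger than $2\sqrt2$, and \eqref{gap} for one larger than $\sqrt2$. By \eqref{fs}, for this potential and non-degenerate $M$, condition \eqref{gap} is \emph{necessary and sufficient} for the existence of finite index solutions with these ends for small $\A$.

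We do not know whether the conclusion of Theorem \ref{teo1} holds for surfaces which are degenerate and also have parallel ends. See \S\ref{comments}.

The proof of Theorem \ref{teo2} is a Lyapunov-Schmidt reduction as in \cite{dPKW,PaR}, with the interface moved by a diffeomorphism as in \cite{Pa}. The main new work is a construction of minimal surfaces, which we describe next.

\section{\emph{The proof of Theorem \ref{teo1}}}

Let $G_2$ be the group generated by the reflections in the planes $x_1=0$ and $x_2=0$. We postpone the proof of the following statement to \S\S\ref{caps}--\ref{final}.

\begin{prop}\label{approx}
Assume $a_1<\dots<a_m$. For all large $L$ there is a $G_2$-invariant, connected, complete, embedded minimal surface $M^L$ of finite total curvature such that:
\begin{itemize}
\item[(i)] its ends are horizontal and have distinct logarithmic growths;
\item[(ii)] it has no nonzero $G_2$-invariant Jacobi field tending to zero at infinity;
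\item[(iii)] its topology does not depend on $L$;
\item[(iv)] suitable horizontal translates of $M^L$ converge to $M$ as $L\to\infty$, smoothly on compact sets and with multiplicity one.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{teo1}]
Theorems \ref{teo2}(b) and \ref{teo3} apply to $M^L$ for $\A<\A_0(L)$. Let $L=L(\A)$ tend to infinity slowly enough, and translate the solutions as in (iv). This gives \eqref{conv}, and the number of ends is constant by (iii).

By Theorem \ref{teo3}, $\ind(u_\A)$ is at most the index of $M^L$ plus the dimension of its space of bounded Jacobi fields. This sum is the number of eigenvalues $\le2$ of the Laplacian of the metric pulled back by the Gauss map. By Tysk \cite{Ty}, the heat trace of that metric is at most the degree of the Gauss map times the heat trace of the round sphere. So the sum is bounded by a multiple of the degree, which is fixed by (iii) and the Gauss-Bonnet formula.
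\end{proof}

Here is the idea of Proposition \ref{approx}. The operator $\JJ$ is onto once polynomial growth of a sufficiently high order $d$ is allowed. Hence $M$ can be glued into any structure which lets us prescribe the first $d$ Taylor coefficients of the perturbation arriving at each end. We obtain this control by attaching to each end a row of catenoidal necks, each leading to a new horizontal sheet. The resulting surface crosses itself along almost round circles of very different radii, and we replace each of these by a ring of necks. The rotation of a ring about its axis would be a new obstruction. To exclude it we use four copies of $M$, and center every ring on a plane of symmetry.

The balance equations for necks, and the rings, are those of Traizet \cite{Tr1,Tr2}. The rings act as a small angle version of the desingularization of Kapouleas \cite{Kap}. Pieces are joined by matching Cauchy data, as in Mazzeo and Pacard \cite{MP}. Approximation by \emph{immersed} surfaces of finite total curvature is known in great generality \cite{Lo}, but here embeddedness is essential.

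\section{\emph{The Jacobi operator}}\label{jacobi}

Fix $0<\eta\le\frac12$. Let $C^{j,\eta}_\mu$ be the scale invariant H\"older space of functions on $M$ which are $O(r^\mu)$. Let $\zeta_k$ be a cut-off function supported in $M_k$ and equal to $1$ for large $r$. Put
$$X=C^{2,\eta}_{-\eta}\oplus\operatorname{span}\{\zeta_1,\dots,\zeta_m\},\qquad Y=C^{0,\eta}_{-2-\eta}.$$
The surface $M$ is conformal to a compact surface $\overline M$ with $m$ punctures, and $\JJ$ is a positive multiple of a Schr\"odinger operator with smooth potential on $\overline M$. We use the following standard facts, see \cite{FC,PeR} and, for (J2), \cite{LM}.

\begin{itemize}
\item[(J1)] $K$ is finite dimensional and its elements extend smoothly to $\overline M$. So $v\in K$ satisfies $v=v(\infty_k)+O(r^{-1})$ and $\nn v=O(r^{-2})$ on $M_k$. The form $\int_M|\nn v|^2-|A|^2v^2$ on $H^1(\overline M)$ has index $i(M)$ and kernel $K$.
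\item[(J2)] For $\mu\notin\mathbb Z$, $\JJ:C^{2,\eta}_\mu\to C^{0,\eta}_{\mu-2}$ is Fredholm. Its range consists of the functions orthogonal to all Jacobi fields which are $O(r^{-\mu})$.
\item[(J3)] $\JJ:X\to Y$ has kernel $K$, and its range consists of the functions orthogonal to $K$.
\end{itemize}

By (J1) and strong unique continuation at the punctures, we can fix an integer $d\ge1$ such that no nonzero Jacobi field is $O(r^{-d-1/2})$. Thus
\begin{equation}\label{onto}
\JJ:C^{2,\eta}_{d+1/2}\to C^{0,\eta}_{d-3/2}\quad\text{is onto.}
\end{equation}

From here to the end of \S\ref{reduction} all objects are $G$-invariant, and $X,Y,K,K_*$ stand for their invariant subspaces. In case (a) of Theorem \ref{teo2}, $G$ is trivial.

Fix $0\le\omega\in C_c^\infty(M)$, $\omega\not\equiv0$. Then $\int\omega vv'$ is a scalar product on $K$. Let $X_0=\{h\in X:\int\omega hv=0\text{ for all }v\in K\}$. By (J3),
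\begin{equation}\label{iso}
X_0\times K\ni(h,\la)\longmapsto\JJ h-\omega\la\in Y\quad\text{is an isomorphism.}
\end{equation}
Let $\iota_k=\pm1$ be the limit of $\nu_3$ on $M_k$. Fix a smooth vector field $V$ along $M$ with $V\cdot\nu>0$ and $V=\iota_ke_3$ on $M_k$.

\begin{lemma}\label{log}
There are smooth functions $q_\beta$ and elements $\Lambda\beta\in K$, linear in $\beta\in\R^m$, such that
$$\JJ\big((V\cdot\nu)q_\beta\big)=\omega\,\Lambda\beta,\qquad q_\beta-\sum_k\iota_k\beta_k\zeta_k\log r\in X .$$
If $M$ is $G$-unobstructed, $\Lambda$ maps $\{\sum\beta_k=0\}$ onto the orthogonal complement $K_*^\perp$ of $K_*$ in $K$.
\end{lemma}

\begin{proof}
We have $\JJ(\zeta_k\log r)\in Y$ and $V\cdot\nu=1+O(r^{-2})$, so existence follows from \eqref{iso}. Green's formula gives
$$\int_M\omega\,(\Lambda\beta)\,v=2\pi\sum_k\iota_k\beta_k\,v(\infty_k),\qquad v\in K .$$
Hence $v$ is orthogonal to the image of $\{\sum\beta_k=0\}$ exactly when $v-c\nu_3$ tends to zero for some constant $c$. This holds for $v\in K_*$, and by hypothesis only for these.
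\end{proof}

\section{\emph{Approximation of the solution}}

In case (a) we choose $0<\eta<\frac12$ so that
\begin{equation}\label{eta}
\sigma_k(\beta_{k+1}-\beta_k)\ge2(1+\eta)\quad\text{whenever }a_k=a_{k+1}.
\end{equation}
In case (b) we take $\eta=\frac14$, and $\beta$ ranges over the unit ball of $\{\sum\beta_k=0\}$. Constants do not depend on $\A$.

\subsection{The Laplacian near the interface}
Let
$$\Sigma=\A^{-1}\{y+\A q_\beta(y)V(y):\ y\in M\},\qquad \vr(x)=(1+\A^2|x|^2)^{1/2}.$$
We identify functions on $\Sigma$ with functions on $M$. On $\R^3$ and on $\Sigma$ we use the norms
$$\|g\|_{j,\mu}=\sup_x\vr(x)^\mu\|g\|_{C^{j,\eta}(B(x,1))},$$
and estimates written with $O(\cdot)$ in this section hold in $C^{0,\eta}$ on unit balls. Comparing the unit scale with the scale $\vr/\A$ gives, with derivatives taken on $\Sigma$,
\begin{equation}\label{norms}
\|g\|_Y\le C\A^{-\eta}\|g\|_{0,2+2\eta},\qquad
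\A\|\nn h\|_{0,1+\eta}+\|\nn^2h\|_{0,2+\eta}\le C\A^2\|h\|_X .
\end{equation}
The metric of $\A\Sigma$ differs from that of $M$ by $O(\A\vr^{-2})$, and
\begin{gather*}
|\nn^jA_\Sigma|\le C\A^{1+j}\vr^{-2-j},\qquad |A_\Sigma|^2=\A^2|A|^2+O(\A^3\vr^{-4}),\\
H_\Sigma=\A^2\omega\Lambda\beta+O(\A^3\vr^{-4}).
\end{gather*}
For $y\in\Sigma$ put
$$\epsilon(y)=\A^4\vr(y)^{-1-\eta},\qquad \rho_\pm(y)=\sigma_\pm^{-1}\log\frac1{\epsilon(y)},$$
$$\NN=\{y+s\nu_\Sigma(y):\ -\rho_--4<s<\rho_++4\}.$$

\begin{lemma}
For small $\A$, $(y,s)$ are coordinates on $\NN$.
\end{lemma}

\begin{proof}
The width of $\NN$ is $O(\log(\vr/\A))$ and the curvature is $O(\A\vr^{-2})$, so only an overlap between different ends needs to be excluded. The slope of an end is $O(\vr^{-1})$. Hence the parts of $\NN$ around the ends $k$ and $k+1$ each extend vertically towards the other by at most
$$(1+\eta)\sigma_k^{-1}\log\vr+C\log(1/\A).$$
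The vertical distance between these ends is at least $c/\A+2(1+\eta)\sigma_k^{-1}\log\vr$. This is clear if $a_k<a_{k+1}$. Otherwise it follows from $b_k<b_{k+1}$ and \eqref{eta}.
\end{proof}

This is the only use of \eqref{gap}. Cutting off the profile near $\pp\NN$ creates an error of size $\epsilon$, which is not integrable on $\Sigma$. However, the equation for the interface will only involve products of two quantities with this decay.

In $\NN$ we have $\Delta=\pp_s^2-H_s\pp_s+\Delta_s$, where $H_s$ and $\Delta_s$ are the mean curvature and the Laplacian of the parallel surface. Here
$$H_s=H_\Sigma+s|A_\Sigma|^2+O(s^2\A^3\vr^{-6}),\qquad
\pp_s\Delta_s=O(\A\vr^{-2})\nn_y^2+O(\A^2\vr^{-3})\nn_y .$$

Let $\theta$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$\chi(y,t)=\theta(t-\rho_+)\,\theta(-t-\rho_-),\qquad \tilde\chi(y,t)=\theta(t-\rho_+-2)\,\theta(-t-\rho_--2).$$
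For $\|h\|_X\le\delta$, with $\delta$ small and fixed, let $D_h$ be the diffeomorphism of $\R^3$ given by $(y,t)\mapsto(y,t+\tilde\chi h)$ in $\NN$ and by the identity elsewhere. Define $\Delta^hU=[\Delta(U\circ D_h^{-1})]\circ D_h$. Then
\begin{equation}\label{lip}
\|(\Delta^h-\Delta^{h'})\phi\|_{0,\mu}\le C\|h-h'\|_X\|\phi\|_{2,\mu}.
\end{equation}
On the support of $\chi$ we have $s=t+h$ and $\Delta^h=\pp_t^2+\Delta_\Sigma+B_h$, where
\begin{equation}\label{B}
B_h=-(H_s+\Delta_sh)\pp_t+|\nn h|_s^2\,\pp_t^2-2\langle\nn h,\nn\pp_t\rangle_s+(\Delta_s-\Delta_\Sigma).
\end{equation}
All coefficients of $B_h$ are $O(\A(1+|t|)\vr^{-1-\eta})$.

\subsection{The error and its projection}
Let $u_0=\chi w(t)+(1-\chi)\operatorname{sgn}t$, extended by $\pm1$ outside $\NN$. Put
$$Z=\chi w'(t),\qquad P\phi(y)=\int\phi(y,t)Z(y,t)\,dt ,$$
so that $PZ=c_*+O(\epsilon^2)$. Finally, let
$$E_h=\Delta^hu_0+f(u_0),\qquad T_h\phi=P\big(\Delta^h\phi+f'(u_0)\phi\big)-\Delta_\Sigma P\phi .$$

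\begin{lemma}\label{error}
For $\|h\|_X\le\delta$ we have
\begin{gather*}
\|E_h\|_{0,1+\eta}\le C\A^2,\qquad \|PE_h+c_*\A^2(\JJ h+\omega\Lambda\beta)\|_{0,2+2\eta}\le C\A^3,\\
\|T_h\phi\|_{0,2+2\eta}\le C\A\|\phi\|_{2,1+\eta}.
\end{gather*}
The three quantities are Lipschitz in $h\in X$, with the same bounds for the Lipschitz constants.
\end{lemma}

\begin{proof}
Call \emph{edge} the union of the strips $0\le\pm t-\rho_\pm\le1$. There $w'$ and $|w\mp1|$ are $O(\epsilon)$. Thus $E_h$ equals $\chi B_hw$ plus a term $O(\epsilon)$ supported in the edge, whose projection is $O(\epsilon^2)$. By \eqref{B} and \eqref{norms},
$$B_hw=-\A^2\big(\JJ h+\omega\Lambda\beta+t|A|^2\big)w'+|\nn h|^2w''+O\big(\A^3\vr^{-4}(1+t^2)w'\big).$$
This gives the first bound. The second follows because $\int tw'^2=\int w'w''=0$, and inserting $\chi^2$ in these integrals, or in $\int w'^2$, changes them by $O(\epsilon^2|\log\epsilon|)$. Next, integration by parts in $t$ gives
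$$T_h\phi=P(B_h\phi)+\int\big[\phi\,(\pp_t^2Z+f'(u_0)Z-\Delta_\Sigma Z)-2\nn_y\phi\cdot\nn_yZ\big]dt .$$
The factors containing $Z$ in the last integral are $O(\epsilon)$ and supported in the edge. This proves the third bound. The coefficients of $B_h$ are smooth in $(h,\nn h)$ and affine in $\nn^2h$, and their derivatives with respect to $h\in X$ obey the same estimates.
\end{proof}

\section{\emph{The proof of Theorem \ref{teo2}}}\label{reduction}

We look for $u=(u_0+\phi)\circ D_h^{-1}$. With $N(\phi)=f(u_0+\phi)-f(u_0)-f'(u_0)\phi$, we first solve
\begin{equation}\label{proj}
\Delta^h\phi+f'(u_0)\phi+E_h+N(\phi)+\A^2\omega\la Z=0
\end{equation}
for $\phi$, $h\in X_0$ and $\la\in K$. Then we make $\la$ vanish.

\subsection{Step 1: the linearized operator}
Let $\mathcal L\phi=\Delta\phi+f'(u_0)\phi-Z\,P\phi$.

\begin{prop}\label{linear}
For small $\A$,
\begin{equation}\label{coer}
\int_{\R^3}|\nn\psi|^2-f'(u_0)\psi^2+\psi Z\,P\psi\ \ge\ c\|\psi\|_{H^1}^2\qquad\text{for all }\psi\in H^1(\R^3).
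\end{equation}
If $\|g\|_{0,1+\eta}<\infty$, the equation $\mathcal L\phi=g$ has a unique bounded solution, and $\|\phi\|_{2,1+\eta}\le C\|g\|_{0,1+\eta}$.
\end{prop}

\begin{proof}
On the line, the form $\int\psi'^2-f'(w)\psi^2=\int w'^2|(\psi/w')'|^2$ is nonnegative, with kernel $\R w'$, and its potential is positive at infinity. Adding $(\int\psi w')^2$ therefore makes it coercive on $H^1(\R)$.

In $\NN$ the Euclidean metric is $1+o(1)$ times the product metric, uniformly as $\A\to0$. Fix $T$ large, and a partition $\theta_1^2+\theta_2^2=1$ with $\theta_1=\theta_1(t)$ equal to $1$ for $|t|\le T$, supported in $|t|\le2T$, and $|\nn\theta_i|\le C/T$. Apply the one-dimensional inequality to $\theta_1\psi$, and use $-f'(u_0)\ge c$ on the support of $\theta_2$. The errors are at most $(C/T+o(1))\|\psi\|^2_{H^1}$, and \eqref{coer} follows.

For $g\in L^2$ the Lax-Milgram theorem gives a solution. Since $Z$ decays exponentially in $t$, conjugation by $e^{\gamma|x-x_0|}$ changes the form in \eqref{coer} by $O(\gamma)\|\psi\|_{H^1}^2$. So for a small fixed $\gamma>0$,
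$$\|e^{-\gamma|x-x_0|}\phi\|_{H^1}\le C\|e^{-\gamma|x-x_0|}g\|_{L^2}\le C\vr(x_0)^{-1-\eta}\|g\|_{0,1+\eta}.$$
This estimate also holds for bounded solutions, which gives uniqueness. Existence follows by truncating $g$. The estimate controls $\phi$ and $ZP\phi$ in $L^2$ of unit balls. Interior regularity then controls $\phi$ in $H^2\subset C^{0,1/2}$ of unit balls, hence $ZP\phi$ in $C^{0,\eta}$. Schauder estimates finish the proof.
\end{proof}

Let $\|h\|_X\le\delta$ and $|\la-\Lambda\beta|\le1$. If $\delta$ and $\A$ are small, then by Proposition \ref{linear}, \eqref{lip} and Lemma \ref{error}, the contraction principle gives a unique solution $\phi=\phi(h,\la)$ of
\begin{equation}\label{pen}
\mathcal L\phi+(\Delta^h-\Delta)\phi+E_h+N(\phi)+\A^2\omega\la Z=0,\qquad \|\phi\|_{2,1+\eta}\le C\A^2 .
\end{equation}
It is Lipschitz in $(h,\la)$ with constant $C\A^2$. It solves \eqref{proj} if $P\phi=0$.

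\subsection{Step 2: adjusting $h$}
Applying $P$ to \eqref{pen} we find
\begin{equation}\label{Pphi}
(\Delta_\Sigma-PZ)P\phi+\big[PE_h+\A^2\omega\la\,PZ+T_h\phi+PN(\phi)\big]=0 .
\end{equation}
We have $\|PN(\phi)\|_{0,2+2\eta}\le C\A^4$. By Lemma \ref{error} and \eqref{norms}, the bracket equals
$$-c_*\A^2\big(\JJ h-\omega(\la-\Lambda\beta)-\mathcal R(h,\la)\big),$$
where $\mathcal R$ takes values in $Y$, and has norm and Lipschitz constant at most $C\A^{1-\eta}$. By \eqref{iso} and the contraction principle, the bracket vanishes for a unique pair $(h,\la)\in X_0\times K$ in the set considered, and
\begin{equation}\label{hl}
\|h\|_X+|\la-\Lambda\beta|\le C\A^{1-\eta}.
\end{equation}
Since $PZ>0$ and $P\phi\to0$ at infinity, \eqref{Pphi} then gives $P\phi=0$. Thus \eqref{proj} holds.

In case (a) we have $\la\in K=K_*$. In case (b), $\la$ depends continuously on $\beta$, by local compactness and the uniqueness of both fixed points. By Lemma \ref{log} we may restrict $\beta$ to a subspace which $\Lambda$ maps isomorphically onto $K_*^\perp$. By \eqref{hl} and Brouwer's theorem, the $K_*^\perp$-component of $\la$ vanishes for some $\beta=O(\A^{1-\eta})$. So in both cases $\la\in K_*$.

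\subsection{Step 3: conclusion}
As in \cite{dPKW}, we use the invariance under rigid motions. Let $\mathcal X$ be one of the fields $e_1,e_2,e_3,\A(-x_2,x_1,0)$. With $e(u)=\frac12|\nn u|^2+W(u)$,
\begin{equation}\label{poh}
(\Delta u+f(u))\,\mathcal X\cdot\nn u=\operatorname{div}\big((\mathcal X\cdot\nn u)\nn u-e(u)\mathcal X\big).
\end{equation}
Fix $\A$ and integrate over $\{r<R\}$. By the maximum principle, $u\mp1$ and $\nn u$ decay exponentially in the distance to $\Sigma$. Outside $\NN$ they are also $O(r^{-1-\eta})$. In the part of $\NN$ around the $k$-th end, with $\gamma_k=a_k/\A+\beta_k$,
\begin{equation}\label{grad}
u=w(t)+O(r^{-1-\eta}),\qquad \nn u=\iota_kw'(t)\Big(-\gamma_k\frac{x'}{r^2},\,1\Big)+O(r^{-1-\eta}),
\end{equation}
and $\pp_3t=\iota_k+O(r^{-1-\eta})$. Let $\pp_\vartheta=x_1\pp_2-x_2\pp_1$. Integrating along vertical lines with $r=R$, we obtain, up to errors $O(R^{-1-\eta}\log R)$,
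\begin{gather*}
\int e(u)\,dx_3=mc_*,\qquad \int\pp_3u\,\pp_ru\,dx_3=-\frac{c_*}R\sum_k\gamma_k=0,\\
\int|\nn_{x'}u|^2dx_3=0,\qquad\int\pp_\vartheta u\,\pp_ru\,dx_3=0 .
\end{gather*}
Hence the boundary term tends to zero as $R\to\infty$, and the left side of \eqref{poh} has integral zero. Take for $\mathcal X$ a linear combination, with coefficients $O(|\la|)$, which generates the Jacobi field $\la$. By \eqref{proj},
$$0=c_*\int_M\omega\la^2+O(\A)|\la|^2 .$$
So $\la=0$, and $u_\A=u$ solves \eqref{ac}.

By \eqref{pen}, a fixed level set of $u$ is a graph $s=h(y)+\text{const}+O(\A^2)$ over $\Sigma$, the error being measured in $C^2$. In $\NN$, the signed distance $d_\A$ to the surface $\{s=h(y)\}$ is $t(1+O(\A^2))$. All assertions of Theorem \ref{teo2} follow. \qed

\section{\emph{The proof of Theorem \ref{teo3}}}

No symmetry is imposed on functions in this section. We use the coordinates $(y,s)$ and put $\hat Z=\chi(y,s)\,\pp_su$. On the support of $\chi$ we have $u=w(s-h)+O(\A^2\vr^{-1-\eta})$ in $C^2$, so that
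$$\A|\nn_yu|+|\nn_y^2u|\le C\A^2\vr^{-1-\eta}.$$
Differentiating \eqref{ac} with respect to $s$, a device also used in \cite{Hu}, gives
$$L_u\pp_su=(\pp_sH_s)\pp_su-(\pp_s\Delta_s)u .$$
Therefore $L_u\hat Z-\A^2|A|^2\hat Z$ is the sum of a term $O(\A^3\vr^{-3})$ and a term $O(\A^2\vr^{-1-\eta})$ supported in the edge. On the edge, $\hat Z=O(\A^2\vr^{-1-\eta})$ as well. Thus, uniformly in $y$,
\begin{equation}\label{Zhat}
\begin{gathered}
\int|\hat Z|\,\big|L_u\hat Z-\A^2|A|^2\hat Z\big|\,ds+\int|L_u\hat Z|^2ds\le C\A^3\vr^{-2-2\eta},\\
\int|\hat Z-Z|^2+|\nn_y\hat Z|^2\,ds=o(1).
\end{gathered}
\end{equation}

Write $\psi\in C_c^\infty(\R^3)$ as $\psi=v(y)\hat Z+\psi^\perp$, with $\int\psi^\perp\hat Z\,ds=0$ for all $y$. Put
$$\|v\|^2=\int_M|\nn v|^2+(1+|y|)^{-2-2\eta}v^2 .$$
This is an equivalent norm on $H^1(\overline M)$, in which $C_c^\infty(M)$ is dense. By \eqref{Zhat} and scaling,
\begin{equation}\label{Qv}
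Q(v\hat Z)=\int\hat Z^2|\nn v|^2-v^2\hat ZL_u\hat Z=c_*\int_M\big(|\nn v|^2-|A|^2v^2\big)+o(1)\|v\|^2 .
\end{equation}
This proves $\ind(u)\ge i(M)$.

Since $P\psi^\perp=\int\psi^\perp(Z-\hat Z)\,ds$ and $u-u_0=o(1)$, \eqref{coer} gives $Q(\psi^\perp)\ge c\|\psi^\perp\|_{H^1}^2$. The mixed term is
$$Q(v\hat Z,\psi^\perp)=\int\hat Z\,\nn v\cdot\nn\psi^\perp-\psi^\perp\nn v\cdot\nn\hat Z-v\psi^\perp L_u\hat Z .$$
Replace the metric by the product metric, and use $\int\hat Z\nn_y\psi^\perp ds=-\int\psi^\perp\nn_y\hat Z\,ds$ and \eqref{Zhat}. We find that the mixed term is $o(1)\|v\|\,\|\psi^\perp\|_{H^1}$. By (J1), the Jacobi form is coercive on a subspace of codimension $i(M)+\dim K$. Hence, on a subspace of $C^\infty_c(\R^3)$ of at most this codimension,
\begin{equation}\label{pos}
Q(\psi)\ge c\big(\|v\|^2+\|\psi^\perp\|_{H^1}^2\big)\ge c(\A,R_1)\int_{B_{R_1}}\psi^2\qquad\text{for every }R_1 .
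\end{equation}

Now fix $\A$. Let $E\subset C_c^\infty$ be a space on which $Q$ is negative definite, and $E_0$ a finite dimensional space of bounded solutions of $L_u\phi=0$. Then $E\cap E_0=0$, and $L^2(B_{R_1})$ gives a norm on $E\oplus E_0$ for $R_1$ large. Elements of $E_0$ decay exponentially away from $\Sigma$, so $\int_{B_R}\phi^2\le CR^2$. Let $\theta_R$ be a logarithmic cut-off between $B_R$ and $B_{R^2}$. For $e\in E$, $\phi\in E_0$ and $R\to\infty$,
$$Q(e+\theta_R\phi)=Q(e)+\int\phi^2|\nn\theta_R|^2\le o(1)\int_{B_{R_1}}(e+\phi)^2 .$$
Together with \eqref{pos}, this gives $\dim E+\dim E_0\le i(M)+\dim K$.

Finally, the functions $\mathcal X\cdot\nn u$ of Step 3 lie in the kernel of $L_u$, and are bounded by \eqref{grad}. Over compact parts of $M$ they equal $(\mathcal X\cdot\nu)w'+o(1)$. So $\nul(u)\ge J$. \qed

\section{\emph{Minimal surfaces with several scales}}\label{caps}

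We turn to Proposition \ref{approx}, and assume $a_1<\dots<a_m$. The Allen-Cahn equation plays no further role, and we reuse letters from the last three sections. The horizontal variable is now $z\in\C$.

Let $\mathcal C^j=C^{j,1/2}(S^1)$, and let $\Pi$ be the projection which removes the mean. For $\psi\in\mathcal C^2$, let $\hat\psi$ be its harmonic extension to the unit disc, and $|D|\psi=\pp_r\hat\psi$. For a function $f$ defined on one side of a circle with center $p$, and $r=|z-p|$, put
$$\OO f=r\pp_rf-|D|f\quad\text{on the circle,}$$
regarded as a function of the angle. If $f-g\log r$ is harmonic in the disc, then $\OO f=g$. The \emph{horizontal flux} of a compact surface is the horizontal part of the integral of its outer conormal. It vanishes for minimal surfaces. Below, $\Gamma$ is a subgroup of $G_2$ and $L\to\infty$.

\begin{defi}\label{cap}
A \emph{cap} with $\ell$ sheets and symmetry $\Gamma$ consists of the following data.
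\begin{itemize}
\item \emph{Lines} $l_i(\xi,\tau)=w_i(\xi)+g_i(\xi)\tau$, $1\le i\le\ell$, smooth in a finite dimensional parameter $\xi$.
\item An open set of pairs $(\xi,\tau)$, $\tau>0$, on which the values $l_i$ are distinct. We say that the cap is \emph{valid} there.
\item Surfaces $S_L(\xi,\tau,\psi)$, of class $C^1$ in the parameters, where $\psi\in(\Pi\mathcal C^2)^\ell$ is $\Gamma$-invariant. Such a family is given, for $L$ large, whenever $(\xi,\tau)$ is confined to a compact set of valid pairs and $\psi$ to a ball.
\end{itemize}
We require:
\begin{itemize}
\item[(C1)] $S_L$ is compact, embedded, $\Gamma$-invariant and contained in $\{|z|\le e^{\tau L}\}$. Its boundary lies on $\{|z|=e^{\tau L}\}$, and near this cylinder $S_L$ consists of $\ell$ minimal graphs $f_i$.
\item[(C2)] On the circle $|z|=e^{\tau L}$,
$$L^{-1}\operatorname{mean}f_i\to l_i(\xi,\tau),\qquad \Pi f_i\to\psi_i\ \text{ in }\mathcal C^2,\qquad \OO f_i\to g_i(\xi)\ \text{ in }\mathcal C^1,$$
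uniformly, together with the first derivatives in $(\xi,\tau,\psi)$.
\item[(C3)] If the horizontal flux of $S_L$ vanishes, then $S_L$ is minimal.
\end{itemize}
We also allow \emph{restricted} sheets, for which $\psi_i$ only has Fourier modes of order greater than $d$.
\end{defi}

If $\Gamma=G_2$, the horizontal flux vanishes by symmetry, so all surfaces of the cap are minimal.

\subsection{Elementary caps}

\begin{lemma}\label{elem}
There are caps, valid for all $\tau>0$, of the following kinds.
\begin{itemize}
\item[(i)] A \emph{plane}, with one constant line $w$ and any $\Gamma$. Its surfaces are minimal.
\item[(ii)] A \emph{neck}, with lines $w\pm c\tau$, parameters $w\in\R$, $c>0$, and any $\Gamma$.
\item[(iii)] A \emph{core}, with lines $a_k\tau$, trivial $\Gamma$, and $m$ restricted sheets. Its surfaces are minimal, and converge smoothly to $M$ on compact sets.
\end{itemize}
In each case $x_3/L$ lies between the smallest and the largest $l_i$, up to $o(1)$.
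\end{lemma}

\begin{proof}
We begin with the core. Let $\rho=e^{\tau L}$ and $\mu=d+\frac12$. Let $H(v)$ be the mean curvature of $\{y+v(y)V(y)\}$, and $\JJ_Vv=\JJ((V\cdot\nu)v)$ its linearization. By \eqref{onto}, $\JJ_V$ has a right inverse $\mathcal G:C^{0,1/2}_{\mu-2}\to C^{2,1/2}_\mu$. We fix it by requiring $\int\omega vv'=0$ for all $v'$ in the kernel. Let $\mathcal E_\rho$ extend functions from $\{r\le\rho\}$ to $M$, by a fixed extension operator in the variable $z/\rho$, with support in $\{r\le2\rho\}$.

Put $v_0=\sum_k\iota_k\zeta_k\hat\psi_k(z/\rho)$. Since the sheets are restricted, $v_0=O((r/\rho)^{d+1})$ for $r\le\rho$. We solve
\begin{equation}\label{fix}
v_1=-\mathcal G\,\mathcal E_\rho\big[H(v_0+v_1)-\JJ_Vv_1\big].
\end{equation}
On the ends, $\JJ_V=\Delta_{\C}+O(r^{-2})\nn^2+O(r^{-3})\nn$. As $v_0$ is harmonic for large $r$, the norm of $\JJ_Vv_0$ in $C^{0,1/2}_{\mu-2}$ is $O(\rho^{-d-1})$. For bounded $v$, the remainder $H(v)-\JJ_Vv$ is bounded by $Cr^{-4}$ times the square of the local scale invariant norm of $v$. So the right side of \eqref{fix} preserves a ball of radius $C\rho^{-d-1}$ in $C^{2,1/2}_\mu$, and its Lipschitz constant there is at most $C\sup_{1\le r\le\rho}r^{-2}(r/\rho)^{d+1}\le C/\rho$.

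The fixed point gives a minimal surface in $\{r\le\rho\}$. The displacement is $O(((1+r)/\rho)^{d+1})$ and the ends of $M$ diverge from each other, so the surface is embedded and converges to $M$. Near $r=\rho$,
\begin{equation}\label{bd}
f_k=a_k\log r+b_k+\hat\psi_k(z/\rho)+O(\rho^{-1/2})
\end{equation}
in the scale invariant $C^{2,1/2}$ norm.

To differentiate at $\rho=\rho_0$, pull back by radial diffeomorphisms which are the identity for $r\le\rho_0/4$ and the dilation by $\rho/\rho_0$ for $r\ge\rho_0/2$. Then $\mathcal E_\rho$ becomes constant, and so does $v_0$ near the boundary. The differential operators, and hence $\mathcal G$, become smooth in $\log\rho$, with derivatives obeying the same bounds. So the remainder in \eqref{bd} is $O(\rho^{-1/2})$ together with its derivatives in $(\log\rho,\psi)$. A derivative in $\tau$ costs a factor $L$, and (C2) follows.

For the plane, repeat the argument with $d=0$. No nonzero Jacobi field is $O(r^{-1/2})$, so $\mathcal G$ exists.

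For the standard catenoid take $d=0$ too. The Jacobi fields which are $O(r^{-1/2})$ are spanned by $\nu_1,\nu_2$. By (J2), the same iteration solves $H(v)=\omega\,\la\cdot\nu$, with an additional unknown horizontal vector $\la$. The horizontal flux is the integral of the horizontal part of the mean curvature vector. Up to sign it is $(\int\omega\nu_i\nu_j+o(1))_{i,j\le2}\,\la$, so it vanishes only if $\la=0$. This is (C3). To get (ii), apply the construction to $\rho/c$ and $\psi/c$, dilate by $c$, and translate vertically by $Lw$. With $V$, $\omega$ and $\zeta_k$ rotationally invariant, uniqueness gives the symmetry.
\end{proof}

Consider a union of planes and necks centered at the origin whose heights $w$ are distinct. If there is at most one neck, or if $\Gamma=G_2$, the union is a cap, valid until two lines first meet at a positive time. Likewise, a core together with planes at distinct heights outside $[a_1\tau,a_m\tau]$ is a cap of minimal surfaces.

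\subsection{Assembling caps}\label{assemble}
Let $p_j\in\C$ be finitely many distinct points, called \emph{sites}. At $p_j$ let a cap be given, with sheets labelled by a set $I_j\subset\{1,\dots,\ell\}$, lines $l_{j,i}(\xi_j,\tau)$ and slopes $g_{j,i}$. Put $g_{j,i}=0$ for $i\notin I_j$, and
$$f_i^0(z)=\sum_jg_{j,i}\log|z-p_j|,\qquad f^0_{i,j}=f_i^0-g_{j,i}\log|z-p_j| .$$
The \emph{balance equations} for the variables $(\tau,p_j,\xi_j,h_i)$ are
\begin{align}
l_{j,i}(\xi_j,\tau)&=h_i&&\text{for }i\in I_j,\label{B1}\\
\textstyle\sum_ig_{j,i}\nn f^0_{i,j}(p_j)&=0,\label{B2}\\
\nn f^0_{i,j}(z)&=O(|z-p_j|^d)&&\text{if sheet $i$ is restricted at }p_j.\label{B3}
\end{align}
Equation \eqref{B2} is omitted at the origin, and at sites occupied by a core together with planes. Equation \eqref{B3} stands for $d$ complex equations.

The whole configuration is assumed $\Gamma$-symmetric. Thus a cap has the symmetry of its site, and the other caps of the orbit are its mirror images. Variables and equations are counted once per orbit. At a site on a mirror, both $p_j$ and the vector in \eqref{B2} lie along the mirror.

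\begin{lemma}\label{glue}
Divide the variables into unknowns and parameters $\xi$. Suppose that the balance equations have a solution, smooth in $\xi$, at which their derivative in the unknowns is invertible. Suppose that the $h_i$ are distinct, and that each cap either has all $\ell$ sheets or is a neck between two consecutive heights. Then there is a cap without restricted sheets, with symmetry $\Gamma$, parameter $\xi$ and lines
$$l_i(\xi,\tau')=h_i+(\tau'-\tau)\sum_jg_{j,i},$$
valid for $\tau'>\tau$ until two of these lines first meet. Each of its surfaces contains a horizontal translate of a surface of each given cap.
\end{lemma}

\begin{proof}
Let the variables range over a neighborhood of the solution. Fix $\kappa>0$ small. Center the $j$-th cap at $e^{\tau L}p_j$, with radius $\kappa e^{\tau L}$ and with parameters $\psi_{j,i}$ in a large ball. Rescale $z$ by $\epsilon=e^{-\tau L}$, leaving heights unchanged. Let $o_{j,i}$ be the value of $\OO$ on the $i$-th sheet of the $j$-th cap. Put
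$$\rho=e^{(\tau'-\tau)L},\qquad \Omega_i=B_\rho\setminus\bigcup_{j:\,i\in I_j}B_\kappa(p_j).$$

\emph{The graphs.} We look for minimal graphs over $\Omega_i$ with
\begin{equation}\label{mse}
\Delta f_i=\frac{\epsilon^2\,\nn^2f_i(\nn f_i,\nn f_i)}{1+\epsilon^2|\nn f_i|^2},\qquad \OO f_i=o_{j,i}\ \text{ on }\pp B_\kappa(p_j),\qquad\Pi f_i=\psi_i\ \text{ on }\pp B_\rho .
\end{equation}
Consider first the linear problem $\Delta f_i=q$ with these boundary conditions. If $f_i$ is extended harmonically to the holes, the conditions there prescribe the jump of its normal derivative. So the solution is unique up to a constant, and we take
$$f_i=Lh_i+\hat\psi_i(z/\rho)+\frac1{2\pi}\int\log\frac{|z-\zeta|}{|1-z\bar\zeta/\rho^2|}\,d\mu(\zeta).$$
Here $\mu$ has density $q$ on $\Omega_i$ and line density $o_{j,i}/\kappa$ on $\pp B_\kappa(p_j)$. Measure $(1+|z|)^2q$ and $f_i-Lh_i$ in scale invariant H\"older norms. By this formula and Schauder estimates, the solution operator has norm $O(L^2)$. As $\epsilon$ is exponentially small in $L$, the contraction principle solves \eqref{mse}, and
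\begin{equation}\label{exp}
f_i=Lh_i+\hat\psi_i(z/\rho)+\sum_j\mathcal S_j[o_{j,i}]+O(e^{-cL}).
\end{equation}
Here $\mathcal S_j[o]$ is the logarithmic potential of the density $o/\kappa$ on $\pp B_\kappa(p_j)$, and $\mathcal S_j[g]=g\log|z-p_j|$ for constant $g$.

Pull back by diffeomorphisms which translate the holes and dilate the outer circle. The remainder in \eqref{exp} then solves a problem on a fixed domain which is smooth in all parameters and has exponentially small data. So its first derivatives are also $O(e^{-cL})$, for a smaller $c>0$. By (C2) for the given caps,
\begin{equation}\label{lim}
f_i-Lh_i\to f_i^0\quad\text{on bounded parts of $\Omega_i$, in $C^1$ with respect to all parameters.}
\end{equation}

\emph{Matching.} On $\pp B_\kappa(p_j)$ we ask that $f_i$ and the sheet of the cap have the same nonconstant Fourier modes. For a restricted sheet we ask this, for now, only for the modes of order greater than $d$. By (C2) and \eqref{lim}, these equations converge in $C^1$ to the equations which say that $\psi_{j,i}$ is the corresponding part of the trace of $f^0_{i,j}$. The implicit function theorem determines the $\psi_{j,i}$.

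Finitely many conditions remain. The means must agree; after division by $L$, these equations converge in $C^1$ to \eqref{B1}. On restricted sheets the modes of order $1,\dots,d$ must agree; these equations converge to \eqref{B3}, up to constant factors. Lastly, we ask that the horizontal flux of the $j$-th cap vanish whenever \eqref{B2} is imposed.

Before rescaling, a graph contributes $\oint(\mathsf Wn-\mathsf W^{-1}\pp_nf\,\nn f)$ to the horizontal flux, where $\mathsf W=(1+|\nn f|^2)^{1/2}$ and $n$ is the normal to the circle. After rescaling this is
$$\epsilon\oint\big(\tfrac12|\nn f|^2n-\pp_nf\,\nn f\big)+O(\epsilon^3).$$
For $f=g\log|z-p|+\tilde f$, with $\tilde f$ harmonic in the disc, the integral is $-2\pi g\nn\tilde f(p)$. So the flux equations, divided by $-2\pi\epsilon$, converge in $C^1$ to \eqref{B2}.

By the invertibility assumption, all these conditions can be solved for large $L$. The solution is $C^1$ in $(\xi,\tau',\psi)$, and converges in $C^1$ to the given one.

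\emph{The properties of a cap.} On each inner circle the traces and the values of $\OO$ agree, hence so do the normal derivatives. By elliptic regularity the pieces join smoothly. All pieces are minimal, except possibly the cap at the origin. So the horizontal flux of the new surface is that of this cap, and (C3) follows. Property (C2) is read from \eqref{exp} on $\pp B_\rho$. Also by \eqref{exp},
$$L^{-1}f_i(z)=l_i\big(\xi,\tau+L^{-1}\log(1+|z|)\big)+o(1),$$
so the graphs are disjoint. A neck between consecutive sheets misses the other sheets by Lemma \ref{elem}. This gives (C1).
\end{proof}

\section{\emph{The crossing of two sheets}}

\subsection{A ring of necks}
The following lemma continues a cap past the time at which two of its lines meet. It uses the Costa-Hoffman-Meeks configuration of \cite{Tr1}.

\begin{lemma}\label{ring}
Consider a cap without restricted sheets, two of whose lines $l^-,l^+$ have slopes $g^->g^+$ and meet at time $\tau_c(\xi)>0$. Let $N\ge4$ be even, and $\tau_*=\frac{N-1}{N+1}\tau_c$. Suppose that at time $\tau_*$ the cap is valid and $l^-<l^+$ are consecutive. Replace these two lines by
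\begin{equation}\label{newlines}
l^\pm\pm\frac N{N-1}(g^--g^+)(\tau-\tau_*),
\end{equation}
and keep the others. Then there is a cap with these lines and the same parameter and symmetry, valid for $\tau>\tau_*$ until two lines first meet. Each of its surfaces contains a surface of the given cap.
\end{lemma}

\begin{proof}
Apply Lemma \ref{glue} to the given cap at the origin and $N$ necks between the two sheets. The necks have parameters $(w_j,c_j)$ and sites $p_j$ near $e^{2\pi\ii j/N}$, and we fix $p_N=1$. The unknowns are $\tau$, the other $p_j$, and $w_j,c_j,h_i$. Equations \eqref{B1} determine $h_i,w_j,c_j$ in terms of $(\xi,\tau)$. In particular
$$c_j=c=\frac{l^+-l^-}{2\tau}=\frac{g^--g^+}{\varkappa},\qquad \varkappa=\frac{2\tau}{\tau_c-\tau},$$
and we may use $\varkappa$ as unknown in place of $\tau$. In complex notation, \eqref{B2} reads
$$\sum_{i\ne j}\frac2{p_j-p_i}=\frac\varkappa{p_j}.$$
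With $P=\prod(z-p_j)$, this says that $zP''-\varkappa P'$ vanishes at all $p_j$. Its degree is less than $N$, so it must vanish identically. A solution is $P=z^N-1$, $\varkappa=N-1$, that is, $\tau=\tau_*$.

In the same way, an element of the kernel of the linearization satisfies
$$z\dot P''-(N-1)\dot P'=\dot\varkappa Nz^{N-1},\qquad\deg\dot P<N,\qquad\dot P(1)=0 .$$
The operator on the left sends $z^k$ to $k(k-N)z^{k-1}$. Hence $\dot\varkappa=0$ and $\dot P$ is constant, so $\dot P=0$. In the $\Gamma$-symmetric class there are as many equations \eqref{B2} as coordinates of the $p_j$. We always take the ring symmetric under $z\mapsto\bar z$: in all uses of this lemma $\Gamma$ contains this reflection, and we include this among its hypotheses. Fixing $p_N$ then removes one real unknown, and $\varkappa$ adds one. So the linearization is invertible. The slopes change by $\pm Nc$, which gives \eqref{newlines}.
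\end{proof}

As $N\to\infty$, the two lines \eqref{newlines} converge, smoothly in $\xi$, to $l^\mp$. From now on we exchange their labels. In this sense a ring lets two sheets pass through each other, at the price of a small nonzero change of both slopes.

\subsection{Necks which pass through other sheets}
Consider a union of planes and necks as after Lemma \ref{elem}, with $\Gamma$ containing $z\mapsto\bar z$. We use the values $\xi=(l_i(1))_i$ as its parameter. Say that the lines are \emph{in general position} if their values at $\tau=1$ are distinct, their values at $\tau=0$ are distinct except for the two lines of each neck, and no two pairs of lines meet at the same time in $(0,1)$.

\begin{lemma}\label{pass}
Suppose that the lines are in general position for $\xi=\xi^0$. For all large even $N$ there is a cap with symmetry $\Gamma$, valid in a fixed neighborhood of $(\xi^0,1)$, whose lines converge to the $l_i$ as $N\to\infty$, smoothly in $\xi$.
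\end{lemma}

\begin{proof}
For $\xi$ near $\xi^0$ the crossings in $(0,1)$ occur in a fixed order and at separated times. Each involves two lines which are consecutive just before they meet. Start from the union and apply Lemma \ref{ring} at each crossing in turn. Each step changes the lines by $O(1/N)$, so for large $N$ the hypotheses hold at the next step.
\end{proof}

\subsection{Completing a cap}

\begin{lemma}\label{complete}
Consider a cap with symmetry $G_2$, without parameter $\xi$ and without restricted sheets, valid from some time $\tau_0$ until two lines first meet. For large $L$, one of its surfaces is contained in a surface $M^L$ as in Proposition \ref{approx}{\rm(i)--(iii)}.
\end{lemma}

\begin{proof}
\emph{Ordering the slopes.} Add a neck centered at the origin, with $c>\max|g_i|$, whose two lines are above all others at time $\tau_0$. The surfaces of the given cap are minimal, so they lie below the highest point of their boundary. Hence the union is a cap, valid until two lines first meet.

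If the slopes are not nondecreasing from bottom to top, choose two consecutive lines which meet at the earliest time, and apply Lemma \ref{ring}. Take $N$ so large that $\tau_*$ is later than the current time, all strict inequalities between slopes persist, and the two changed slopes differ from all the others. Either the number of pairs with equal slopes decreases, or it stays the same and the number of pairs in the wrong order decreases by one. So after finitely many steps the slopes are nondecreasing.

The lower line of the added neck has the smallest slope, so it has passed through every original line. A line which has taken part in a crossing has a slope different from all others from then on. So the final slopes $g_i$ increase strictly from bottom to top.

\emph{Attaching the ends.} Fix a time $\tau$ at which the final cap is valid, and rescale its boundary to $|z|=1$. Let $\chi\in\mathcal C^2$ and $g\in\R$, with $\Pi\chi$ and $g$ bounded. By the contraction principle, the differential equation in \eqref{mse} has a solution in $|z|\ge1$ of the form
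$$f^{\rm ext}=g\log r+\hat\chi(1/\bar z)+\tilde f,\qquad\tilde f\in\R\oplus C^{2,1/2}_{-1/2},\qquad\tilde f=0\ \text{ on }|z|=1 .$$
The term $\tilde f$ is $O(\epsilon^2)$, together with its derivatives in $(\chi,g)$, and does not depend on the mean of $\chi$. Take one such graph for each sheet, with data $(\chi_i,\tilde g_i)$, and consider the map of $G_2$-invariant data
\begin{equation}\label{jump}
(\psi,\chi,\tilde g)\longmapsto\big(\chi_i-f_i,\ \pp_rf_i^{\rm ext}-\pp_rf_i\big)_i\in(\mathcal C^2\times\mathcal C^1)^\ell .
\end{equation}
When $\chi_i=f_i$, the second component converges in $C^1$ to $\tilde g_i-g_i-2|D|\psi_i$, which is an affine isomorphism in $(\psi,\tilde g)$. So for large $L$ the map \eqref{jump} has a zero with $\psi=o(1)$ and $\tilde g_i=g_i+o(1)$, and its derivative there is onto.

This gives a complete minimal surface $M^L$ of finite total curvature, satisfying (i) and (iii). It is embedded, because heights and slopes are ordered in the same way. It is connected by the strong halfspace theorem \cite{HM}.

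\emph{Jacobi fields.} Let $v$ be an invariant Jacobi field on $M^L$ which tends to zero. Then $v=O(r^{-1})$ and $\nn v=O(r^{-2})$. Differentiating the cap in $\psi$, and the ends in $(\chi,\tilde g)$, gives Jacobi fields $v'$ on the two sides of the curves $|z|=1$. Those on the ends are $O(\log r)$, with gradient $O(r^{-1})$. For all of them, Green's formula gives
$$\oint_{|z|=1}\big(v\,\pp_nv'-v'\pp_nv\big)=0 .$$
The Cauchy data of $v'$ are obtained from those of the vertical variation by an invertible map, which is the same on both sides. Since the derivative of \eqref{jump} is onto, they span all invariant pairs. So $v$ has zero Cauchy data, and $v=0$ by unique continuation. This is (ii).
\end{proof}

\section{\emph{A balanced configuration and the proof of Proposition \ref{approx}}}\label{final}

It remains to solve the balance equations in the presence of cores.

\subsection{A row of necks}
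Let $n=2d+1$. For real numbers $\la$, $\ve_j$ and distinct real $x_j$, put
$$F(z)=\la+\sum_{j=1}^n\frac{\ve_j}{z-x_j}.$$
Denote by $F^{\rm reg}(x_j)$ the constant term of the Laurent series at $x_j$, and define
$$\mathcal F(\la,\ve,x)=\big(F^{\rm reg}(x_1),\dots,F^{\rm reg}(x_n),\,F(\ii),\dots,F^{(d-1)}(\ii)\big)\in\R^n\times\C^d .$$

\begin{lemma}\label{row}
Let $|\varphi|<\pi/2$ and $\theta_j=((j-\frac12)\pi-\varphi)/n$. At the point
\begin{equation}\label{base}
\la=0,\qquad x_j=\cot\theta_j,\qquad\ve_j=\frac{(-1)^{j-1}}{n\sin\theta_j},
\end{equation}
the map $\mathcal F$ vanishes and is a submersion. Moreover $\sum\ve_j=1/\cos\varphi$.
\end{lemma}

\begin{proof}
Let
$$P=\tfrac12\big(e^{\ii\varphi}(z+\ii)^n+e^{-\ii\varphi}(z-\ii)^n\big),\qquad y=\frac P{(z^2+1)^d}.$$
The function $y$ is a combination of $(z\pm\ii)^{d+1}(z\mp\ii)^{-d}$, and both of these solve
$$y''=qy,\qquad q=-\frac{4d(d+1)}{(z^2+1)^2}.$$
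For $z=\cot\theta$ we have $y=\cos(n\theta+\varphi)/\sin\theta$. So the zeros of $y$ are the $x_j$, and $y'(x_j)=1/\ve_j$. Hence $F=1/y$ at the point \eqref{base}. It vanishes to order $d$ at $\ii$, and
$$F^{\rm reg}(x_j)=-\frac{y''(x_j)}{2y'(x_j)^2}=0 .$$
The value of $\sum\ve_j$ is read at infinity.

The domain of $\mathcal F$ has dimension $2n+1$ and the target $2n-1$. So it suffices to show that the kernel of the derivative has dimension at most $2$. A variation is determined by $\dot F=S/P^2$, where $S$ is a real polynomial of degree at most $2n$. If it is in the kernel, $(z^2+1)^d$ divides $S$. The variation of $y=1/F$ is then
$$\dot y=-y^2\dot F=\frac{S_1}{(z^2+1)^d},\qquad\deg S_1\le2d+2 .$$
At $x_j$ we have $y'''=qy'$ and $y'\dot x_j=-\dot y$. So the linearization of $y''(x_j)=0$ is $(\dot y''-q\dot y)(x_j)=0$. The function $\dot y''-q\dot y$ is bounded at infinity. Its poles at $\pm\ii$ have order at most $d+1$, because the terms of order $d+2$ cancel. Therefore
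$$\dot y''-q\dot y=\frac{(Az+B)P}{(z^2+1)^{d+1}},\qquad A,B\in\R .$$
Multiplying by $y$, we see that $(Az+B)P^2/(z^2+1)^n=(y\dot y'-y'\dot y)'$ has no residue at $\ii$. This residue is
$$\frac{e^{2\ii\varphi}}4\operatorname*{Res}_{z=\ii}\,(Az+B)\Big(\frac{z+\ii}{z-\ii}\Big)^n=\frac{e^{2\ii\varphi}}2\,n\,(\ii B-nA).$$
So $A=B=0$, and $\dot y$ lies in the two-dimensional space of real solutions of $\dot y''=q\dot y$.
\end{proof}

\subsection{The configuration}
We place cores at the four points $\pm D\pm\ii$. There are $m$ \emph{main} sheets, at heights $a_k$, and \emph{auxiliary} sheets $(k,j)$, $1\le k\le m$, $0\le j\le n$, at heights $a_k-2\ve_{kj}$. The sheet $(k,j)$ is joined to the $k$-th main sheet by necks at two real sites $\pm X_{kj}$ if $j\ge1$, and by one neck at the origin if $j=0$. At such a site, the lines of the main and of the auxiliary sheet are
\begin{equation}\label{lines}
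a_k+\ve_{kj}(\tau-1)\qquad\text{and}\qquad a_k-\ve_{kj}(\tau+1).
\end{equation}
Sheets without a neck at a site have constant lines there. The origin carries $m$ necks.

Dropping the index $k$, the function $F=2\pp_zf^0$ of a main sheet is
$$F(z)=\frac{\ve_0}z+\sum_{j=1}^n\ve_j\Big(\frac1{z-X_j}+\frac1{z+X_j}\Big)+\sum_{p=\pm D\pm\ii}\frac a{z-p}.$$
Equations \eqref{B2} and \eqref{B3} become, separately for each $k$,
\begin{equation}\label{sys}
\begin{gathered}
F^{\rm reg}(X_j)+\frac{\ve_j}{2X_j}=0\qquad(1\le j\le n),\\
F(z)-\frac a{z-D-\ii}=O\big(|z-D-\ii|^d\big).
\end{gathered}
\end{equation}
A solution is \emph{regular} if the derivative in $(\ve_0,\dots,\ve_n,X_1,\dots,X_n)$ is onto.

\begin{lemma}\label{config}
There are $D>0$ and, for each $k$, a regular solution of \eqref{sys} with $a=a_k$, such that the $X_{kj}$ are positive and distinct, the auxiliary heights lie outside $[a_1,a_m]$, and the lines at every site carrying a neck are in general position.
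\end{lemma}

\begin{proof}
First take $a=0$. Put $X_j=D+x_j$ and $\ve_0=D\la$, and translate $z$ by $D$. As $D\to\infty$, \eqref{sys} converges smoothly to $\mathcal F=0$. By Lemma \ref{row}, for large $D$ there are regular solutions converging to \eqref{base}. Multiply the $j$-th equation in \eqref{sys} by $\ve_jX_j$ and sum. With $E=\sum_{j\ge1}\ve_j$, the result is $\ve_0E+E^2=0$. Since $E\ne0$, we get $\ve_0=-E$.

As functions of $\varphi$, the numbers $\ve_1,\dots,\ve_n$ in \eqref{base} are linearly independent, because their meromorphic extensions have different poles. So the only linear relation among $\ve_0,\dots,\ve_n$ is that their sum is zero, and it involves $n+1\ge4$ terms. Hence, outside a discrete set of $\varphi$, all $\ve_j$ are nonzero, and for each $j$ the numbers
$$t_{ji}=|1-2\ve_i/\ve_j|,\qquad i\ne j,$$
are distinct and different from $0$ and $1$. Also, $x_j$ and $\ve_i/\ve_0$ are nonconstant analytic functions of $\varphi$. We can therefore choose such values $\varphi_1,\dots,\varphi_m$ for which, in addition, all the $x_j(\varphi_k)$ are distinct and all the $t_{0i}(\varphi_k)$ are distinct. Fix $D$ so large that the corresponding $m$ solutions with $a=0$ keep these properties.

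System \eqref{sys} is linear and homogeneous in $(a,\ve)$. For large $s_k$, continue the $k$-th solution to $a=a_k/s_k$, and multiply $(a,\ve)$ by $s_k$. This gives a regular solution with $a=a_k$, in which all $\ve_{kj}$ have size comparable to $s_k$.

We choose $s_1,s_2,\dots$ successively. Start with the main sheets only, with the distinct constant lines $a_k$. At step $k$ add the sheets $(k,j)$ and their necks. We check that general position is preserved if $s_k$ is large. Call \emph{old} the sheets already present, other than the $k$-th main sheet.

The new heights are distinct and tend to $\pm\infty$ with $s_k$. For $0\le\tau\le1$, the lines of the new auxiliary sheets stay away from all old lines. So nothing changes at earlier sites other than the origin. At the site of a new neck $(k,j)$ there are two kinds of new crossings.
\begin{itemize}
\item The first line in \eqref{lines} meets an old line $h+g(\tau-1)$ at time
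$$1+\frac{h-a_k}{\ve_{kj}-g}.$$
These times tend to $1$. They are distinct for large $s_k$, since the old heights $h$ are distinct.
\item The lines \eqref{lines} meet the constant line of the sheet $(k,i)$ at time $|1-2\ve_{ki}/\ve_{kj}|$. This tends to the number $t_{ji}$ of the $k$-th solution.
\end{itemize}
Crossings between old lines occur only at the origin. Their times in $(0,1)$ are already fixed. Taking the earlier $s_{k'}$ large, each is as close as we wish either to $1$ or to a number $t_{0i}$ of an earlier solution. So all crossing times in $(0,1)$ are distinct. The condition at $\tau=0$ holds because $t_{ji}\ne0$ and $|a_k-\ve_{kj}|\to\infty$.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{approx}}
We apply Lemma \ref{glue} with $\Gamma=G_2$ and $\tau=1$, near the configuration of Lemma \ref{config}. At $D+\ii$ we put the core, together with one plane for each auxiliary sheet. This is a cap, because the auxiliary heights lie outside $[a_1,a_m]$. At each $X_{kj}$ and at the origin we put the cap of Lemma \ref{pass} with the lines described above, and with the symmetry of the site. The remaining sites carry the mirror images. Every cap has all the sheets.

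As $N\to\infty$, the balance equations converge smoothly to those with the lines \eqref{lines}. In this limit, \eqref{B1} says that the main heights are $a_k$, and expresses the parameters of all caps in terms of the auxiliary heights $a_k-2\ve_{kj}$. The remaining equations are then equivalent to the $m$ systems \eqref{sys}. So the limit system has a solution at which its derivative is onto. The same holds for a fixed large $N$. After freezing some of the variables, the derivative in the others is invertible.

Lemma \ref{glue} now gives a cap to which Lemma \ref{complete} applies, and we obtain surfaces $M^L$ satisfying (i)--(iii). Inside the vertical cylinder of radius $\kappa e^L$ about $e^L(D+\ii)$, the surface $M^L$ consists of a surface of the core and of graphs at heights $|x_3|\ge cL$. By Lemma \ref{elem}, the translates $M^L-(e^L(D+\ii),0)$ converge to $M$. This proves (iv), and completes the proof of Theorem \ref{teo1}. \qed

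\section{\emph{Further comments and open questions}}\label{comments}

\subsection{Parallel ends}
One would like to know that \emph{every} complete embedded minimal surface of finite total curvature is a limit as in \eqref{conv}. Theorems \ref{teo1} and \ref{teo2}(a) prove this unless $M$ is degenerate and also has parallel ends. We have not settled that case. Two parallel sheets stay at bounded distance, so necks joining them at scale $e^L$ have size $O(1/L)$, and a fixed number of them cannot carry the flux of a crossing sheet. Our method would thus need a number of necks growing with $L$.

\subsection{The number of ends}
We do not know whether the solutions in Theorem \ref{teo1} can be chosen with exactly $m$ ends. Theorem \ref{teo2}(b) shows that they can if $M$ is $G$-unobstructed. For any $M$ with $a_1<\dots<a_m$, \S\ref{reduction} produces such a solution whenever the $K_*^\perp$-component of $\la$ vanishes for some $\beta$. If $M$ is obstructed, the linear term $\Lambda\beta$ does not control all of this component. The auxiliary sheets of \S\ref{final} supply the missing parameters.

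\begin{thebibliography}{99}

\bibitem{AdPW} O. Agudelo, M. del Pino, J. Wei, \emph{Solutions with multiple catenoidal ends to the Allen-Cahn equation in $\R^3$}, J. Math. Pures Appl. 103 (2015), 142--218.

\bibitem{CG} J. Chen, P. Gaspar, \emph{Allen-Cahn equation and degenerate minimal hypersurface}, arXiv:2402.18799.

\bibitem{dPKW} M. del Pino, M. Kowalczyk, J. Wei, \emph{Entire solutions of the Allen-Cahn equation and complete embedded minimal surfaces of finite total curvature in $\R^3$}, J. Differential Geom. 93 (2013), 67--131; arXiv:0902.2047.

\bibitem{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three-manifolds}, Invent. Math. 82 (1985), 121--132.

\bibitem{FS} E. Florit-Simon, \emph{Phase transitions with bounded index: Parallels to De Giorgi's conjecture}, arXiv:2602.03136.

\bibitem{GLW} C. Gui, Y. Liu, J. Wei, \emph{Two-end solutions to the Allen-Cahn equation in $\R^3$}, Adv. Math. 320 (2017), 926--992.

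\bibitem{HK} D. Hoffman, H. Karcher, \emph{Complete embedded minimal surfaces of finite total curvature}, in Geometry V, Encyclopaedia Math. Sci. 90, Springer, 1997, 5--93.

\bibitem{HM} D. Hoffman, W. H. Meeks III, \emph{The strong halfspace theorem for minimal surfaces}, Invent. Math. 101 (1990), 373--377.

\bibitem{Hu} Y. Hu, \emph{Finite Morse index Allen-Cahn solutions in dimension three: nodal ends and energy asymptotics}, arXiv:2612.03210.

\bibitem{Kap} N. Kapouleas, \emph{Complete embedded minimal surfaces of finite total curvature}, J. Differential Geom. 47 (1997), 95--169.

\bibitem{LR} R. Langevin, H. Rosenberg, \emph{A maximum principle at infinity for minimal surfaces and applications}, Duke Math. J. 57 (1988), 819--828.

\bibitem{LWWW} Y. Liu, K. Wang, J. Wei, K. Wu, \emph{Finite Morse index solutions of the Allen-Cahn equation in $\R^3$}, arXiv:2609.15688.

\bibitem{LM} R. Lockhart, R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985), 409--447.

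\bibitem{Lo} F. J. L\'opez, \emph{Uniform approximation by complete minimal surfaces of finite total curvature in $\R^3$}, arXiv:0903.3209.

\bibitem{Ma} C. Mantoulidis, \emph{Double-well phase transitions are more rigid than minimal hypersurfaces}, Proc. Amer. Math. Soc. 152 (2024), 1301--1308.

\bibitem{MP} R. Mazzeo, F. Pacard, \emph{Constant mean curvature surfaces with Delaunay ends}, Comm. Anal. Geom. 9 (2001), 169--237.

\bibitem{Pa} F. Pacard, \emph{The role of minimal surfaces in the study of the Allen-Cahn equation}, Contemp. Math. 570 (2012), 137--163.

\bibitem{PaR} F. Pacard, M. Ritor\'e, \emph{From constant mean curvature hypersurfaces to the gradient theory of phase transitions}, J. Differential Geom. 64 (2003), 359--423.

\bibitem{PeR} J. P\'erez, A. Ros, \emph{The space of properly embedded minimal surfaces with finite total curvature}, Indiana Univ. Math. J. 45 (1996), 177--204.

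\bibitem{Sch} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983), 791--809.

\bibitem{Tr1} M. Traizet, \emph{An embedded minimal surface with no symmetries}, J. Differential Geom. 60 (2002), 103--153.

\bibitem{Tr2} M. Traizet, \emph{Exploring the space of embedded minimal surfaces of finite total curvature}, Experiment. Math. 17 (2008), 205--221.

\bibitem{Ty} J. Tysk, \emph{Eigenvalue estimates with applications to minimal surfaces}, Pacific J. Math. 128 (1987), 361--366.

\end{thebibliography}
\end{document}
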